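\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\cN}{\mathcal N}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\crw}{cr}
\title[The first correction to the tree threshold]{Bootstrap percolation on the hypercube:\\ the first correction to the tree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n^{\alpha}\le r\le n^{1-\alpha}$ for a fixed $\alpha>0$. We prove that the critical probability $p_c(Q_n,r)$ for $r$-neighbor bootstrap percolation on the hypercube lies below that of the $n$-regular tree by $(\frac32+o(1))\sqrt{r\log(n^2/r)}/n^2$. This reduces the error term in a theorem of Zhu (2026) by a factor of $n$.
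\end{abstract}
\maketitle

\section{Introduction}
In $r$-neighbor bootstrap percolation, a model due to Chalupa, Leath, and Reich \cite{CLR}, a set $A_0$ of vertices of a graph $G$ is infected at the start, and the infection spreads by the rule
$$A_t=A_{t-1}\cup\{v:|\cN(v)\cap A_{t-1}|\ge r\}.$$
Here $\cN(v)$ is the neighborhood of $v$. We call the elements of $A_0$ \emph{seeds}, and say that $A_0$ percolates if every vertex is eventually infected. When each vertex is a seed independently with probability $p$, the critical probability is
$$p_c(G,r)=\sup\{p:\pp_p(A_0\text{ percolates})\le 1/2\}.$$

On the hypercube $Q_n$, the case $r=2$ was solved by Balogh and Bollob\'as \cite{BB} and Balogh, Bollob\'as, and Morris \cite{BBM2}. Chen and Yang \cite{CY} recently found the order of $\log p_c(Q_n,r)$ for every fixed $r$. For $r=n/2$, Balogh, Bollob\'as, and Morris \cite{BBM} determined two terms of $p_c$, and Collares, Erde, Geisler, and Kang \cite{CEGK} narrowed the bounds on the third. Koval and Peres \cite{KP} located the majority threshold on $d$-dimensional tori to within $O((d\log d)^{-1/2})$. The work closest to ours is that of Zhu \cite{Zhu}, who proved for $r=n^{a+o(1)}$ and $0<a<1$ that
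\begin{equation}\label{eq:zhu}
p_c(Q_n,r)=\frac rn-\big(\sqrt{2-a}+o(1)\big)\frac{\sqrt{r\log n}}{n},
\end{equation}
and asked for the next term.

\emph{Overview of the results.} The critical probability of the $n$-regular tree is explicit \cite{CLR,BPP}. It equals
\begin{equation}\label{eq:tree}
p_*=\sup_{0\le x<1}\frac{x-\mathsf B(x)}{1-\mathsf B(x)},\qquad \mathsf B(x)=\pp(\Bin(n-1,x)\ge r).
\end{equation}
We determine the difference between $p_c(Q_n,r)$ and $p_*$ asymptotically.

\begin{theorem}\label{main}
Fix $0<\alpha<1/2$ and let $n^\alpha\le r\le n^{1-\alpha}$. Then
$$p_c(Q_n,r)=p_*-\Big(\frac32+o(1)\Big)\frac{\sqrt{r\log(n^2/r)}}{n^2}.$$
More precisely, let $p=p_*+s\sqrt{r\log(n^2/r)}/n^2$ with $s$ fixed. The probability of percolation tends to $1$ if $s>-3/2$, and to $0$ if $s<-3/2$.
\end{theorem}

This covers the whole range of \eqref{eq:zhu}. Expanding $p_*$ by Lemma~\ref{lem:bin}(a) below gives a much weaker statement, which already answers Question~1 of \cite{Zhu}:
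$$p_c(Q_n,r)=\frac rn-\frac{\sqrt{r\log(n^2/r)}}n-\frac{1-\frac12\log(2\pi)+o(1)}{n}\sqrt{\frac r{\log(n^2/r)}}.$$

\emph{Our Contributions.} The arguments of \cite{BBM,Zhu} follow the process for a bounded number of steps and compare it with a process that has a smaller threshold. At our precision the process spends about $\sqrt{n/\log n}$ steps in a bottleneck, and changing $r$ by one would overwhelm the term we want. Our first contribution is an expansion with nonnegative coefficients that follows the process through the bottleneck and accounts for the four-cycles of $Q_n$. The second is a proof that the subcritical process stops, which uses no slack in the threshold.

\emph{Our Proof Techniques.} The constant $3/2$ has the following heuristic explanation. Expand the probability that a vertex becomes infected in terms of its newly infected neighbors, and iterate. At $p_*$ this produces a critical branching process with approximately Poisson offspring. Around each of its particles the density of seeds is close to $r/n$ rather than $p$. On $Q_n$, two particles at distance two have a second common neighbor, and sharing it multiplies their probability by about $1+\kappa$, where $\kappa=\log(n^2/r)/n$. Each particle has one grandparent and, on average, half a pair of children. The gain per particle is therefore $\frac32\kappa$. Loop corrections of this general kind were computed nonrigorously for $k$-core percolation by Harris and Schwarz \cite{HS}. The bottleneck on trees was studied by Biskup and Schonmann \cite{BS}.

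Proposition~\ref{prop} makes this calculation rigorous for a restricted process, up to time of order $n^{2/3}$. For the upper bound, it carries us past the bottleneck, and a convexity argument then takes over. For the lower bound, an argument in the style of Aizenman and Lebowitz \cite{AL} extracts from a percolating configuration a tree of polynomially many vertices that the restricted process has missed. We exclude these trees by a first moment calculation.

\section{Preliminaries and Tools}
We write $d(x,y)$ for Hamming distance, $B(x,k)$ for a ball, $d_U(x)=|\cN(x)\cap U|$, and $S_x=d_{A_0}(x)$. The letters $c,C$ denote positive constants. The notation $\tO$ hides powers of $\log n$, and $\eta$ denotes any quantity that is $O(n^{-K})$ for every $K$. Put
$$\theta=\sqrt{\frac{\log(n^2/r)}r},\qquad L=\frac1\theta,\qquad \kappa=\frac{\theta^2r}n,\qquad w=\lceil\sqrt r\,\rceil,\qquad \omega=n^{-1/2-\alpha/4},$$
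$$T=\lceil n^{2/3}\rceil,\qquad j_0=\lceil\log n/\sqrt{\log\log n}\,\rceil,\qquad j_1=\lceil\log^7n\rceil.$$
Thus $\kappa=\Theta(\log n/n)$ and $L\ll w\ll\theta r$, and $\tO(w/n)=o(\omega)$. Throughout,
$$p=p_*+s\kappa L/n,\qquad |s|\le2,$$
which suffices by monotonicity. The tree recursion is $f(q)=f_p(q)=\mathsf B(p+(1-p)q)$. Let $b(k;n',x)=\pp(\Bin(n',x)=k)$, and let $\nabla$ be the forward difference.

\begin{lemma}\label{lem:bin}
{\rm(a)} There is $q_*\sim L/n$ with $f_{p_*}(q_*)=q_*$ and $f'_{p_*}(q_*)=1$. The point $x_*=p_*+(1-p_*)q_*$ satisfies $r-nx_*=\sqrt{r\log(n^2/2\pi r)+o(r)}$.

{\rm(b)} If $n'=n-O(L)$, $x=p_*+O(L/n)$ and $d=O(L)$, then
$$b(r-d;n',x)\sim\theta\,\pp(\Bin(n',x)\ge r-d)\sim n^{-1}e^{\theta d+\theta n(x-p_*)-1}.$$
Consequently, for $q=(1+u)q_*$ and $|u|\le1$,
\begin{equation}\label{eq:f}
\begin{aligned}
f(q)/q_*&=1+u+(1+o(1))(e^u-1-u)+(s+o(1))\kappa e^u,\\
f'(q)&=1+(1+o(1))(e^u-1)+O(\kappa).
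\end{aligned}
\end{equation}

{\rm(c)} With $n',d$ as in {\rm(b)}, let $\beta_0(d)=b(r-d;n',p)$ and $\beta_l=\nabla^l\beta_0$. Then $\beta_{l+1}(d)/\beta_l(d)\sim\theta$ uniformly for $l\le j_0$, and $|\beta_l(d)|\le\beta_0(d)(3\theta)^l\sqrt{l!}$ for $l\le3L$.
\end{lemma}
\begin{proof}
We have $\mathsf B(x)\ge x$ for $x\ge r/(n-1)$. So the supremum in \eqref{eq:tree} is attained at a stationary point $x_*<r/(n-1)$, where
$$(1-p_*)(n-1)b(r-1;n-2,x_*)=1.$$
Chernoff's bound gives $r-nx_*=O(\sqrt{r\log n})$, and Stirling's formula then gives the stated value. In the range of (b), $\log b$ has increments $(1+o(1))\theta$ in $d$, increments $O(\theta p)$ in $n'$, and derivative $(1+o(1))\theta n$ in $x$. Summing the tail gives $q_*:=\mathsf B(x_*)\sim L/n$ and the first display of (b). We obtain \eqref{eq:f} by integrating $f''(q)\sim e^u/q_*$ and $\partial_pf(q)\sim e^u$.

For (c), apply $\nabla^l$ to $(n'-r+d+1)p\,\beta_1=(r-d-(n'+1)p)\beta_0$. This gives
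$$(n'-r+d+l+1)p\,\beta_{l+1}=(r-d-l-(n'+l+1)p)\beta_l-l\beta_{l-1}.$$
The coefficients of $\beta_{l+1}$ and $\beta_l$ are asymptotic to $r$ and $\theta r$. Both claims follow by induction, since $j_0=o(\theta^2r)$.
\end{proof}

We also need three facts about the cube. Part (c) adapts the spectral bound for local rules of Backhausz, Szegedy, and Vir\'ag \cite{BSV}.

\begin{lemma}\label{lem:cube}
{\rm(a)} A set $U$ spans at most $\frac12|U|\log_2|U|$ edges. If $|U|\le n^{O(1)}$, the sum of $d_U(y)$ over all $y$ with $d_U(y)>\log^2n$ is $O(|U|\log n)$.

{\rm(b)} For fixed $l,d$, the number of walks of length $l$ from a given vertex that end in a given ball of radius $d$ is $O(n^{\lfloor(l+d)/2\rfloor})$.

{\rm(c)} If $(\phi_v)$ is a translation-invariant random field and $\phi_v$ is a function of $A_0\cap B(v,t)$, then $\Var\big(\frac1n\sum_{y\in\cN(v)}\phi_y\big)\le\frac{4(t+1)}n\Var(\phi_v)$.
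\end{lemma}
\begin{proof}
The first claim of (a) is the edge-isoperimetric inequality \cite{Harper}. For the second, apply it to $U$ together with the vertices $y$ in question. In (b), apart from $O(1)$ prescribed directions, at most $d$ directions are used an odd number of times.

For (c), expand $\phi_v$ in the $p$-biased Fourier basis. For $I\ne\emptyset$, the function $v\mapsto\widehat\phi_v(I)$ is supported in a ball of radius $t$. On such functions the outward and inward parts of the adjacency operator each have norm at most $\sqrt{(t+1)n}$. Now sum the squared norms over $I$.
\end{proof}

We use Harris's inequality and the following consequence of Finner's inequality \cite{Finner}. If $N$ variables with values in $[0,1]$ are functions of independent bits, and each bit affects at most $k$ of them, then their sum $X$ satisfies
\begin{equation}\label{eq:read}
\pp(|X-\ee X|\ge u)\le2e^{-2u^2/kN}.
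\end{equation}

\subsection*{Messages and openings}
Let $h\ge3L$ be a constant multiple of $L$, to be chosen later. Call $x$ \emph{eligible} if $S_x\ge r-h$, and \emph{weak} otherwise. For a set $A$ and a directed edge $x\to o$, define \emph{messages} $m_t^A(x\to o)\in\{0,1\}$ as follows. Put $m_0^A=0$. For $t\ge1$, let $m_t^A(x\to o)=1$ if $\cN(x)\setminus\{o\}$ contains at least $r-h$ elements of $A$ and at least $r$ elements of $A\cup\{y:m^A_{t-1}(y\to x)=1\}$. Messages increase with $t$ and $A$, and $m_t^{A_0}(x\to o)=1$ implies $x\in A_t$.

We will work with two random sets $A^-\subseteq A^+$, and write $m^\pm$ for their messages. On the \emph{fresh} vertices both sets equal $A_0$, and the states of these vertices are independent of everything else. To \emph{open} $x$, with parent $o$ and labels $t^+\ge t^-\ge1$, let $M$ be the set of fresh vertices of $\cN(x)\setminus\{o\}$. We will always have $|M|=n-\tO(1)$. Generate $A_M=A_0\cap M$ as the first $S\sim\Bin(|M|,p)$ elements of a random ordering of $M$. Let $F^-$ be the set of the first $r-w$ elements, and $F^+$ the set of the first $\max(r,S)$. Replace $A^\pm\cap M$ by $F^\pm$. The vertices of $M$ cease to be fresh, and we say that $x$ \emph{owns} them. In terms of the new sets, put
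$$Y^\pm=\{y\in\cN(x)\setminus\{o\}:\ y\in A^\pm\setminus M\ \text{ or }\ m^\pm_{t^\pm-1}(y\to x)=1\}.$$

For a fixed $Y\subseteq\cN(x)\setminus\{o\}$, define $G$ and the coefficients $a(I)$ by
$$G(Y)=\pp(|A_M\cup Y|\ge r\mid F^-,F^+)=\sum_{I\subseteq Y}a(I).$$
Let $G^\circ(Y)$ be the part of this sum with $|I|\le j_0$, and let $\bar a(I)=\ee a(I)$.

\begin{lemma}\label{lem:coef}
{\rm(a)} If $|I|=j\le j_0$, then $a(I)\ge0$ and $\bar a(I)=\frac L{en}\theta^j(1+o(1))^{j+1}$.

{\rm(b)} If $|Y|\le\lceil2L\rceil$, then $\sum_{I\subseteq Y,\,|I|>j_0}|a(I)|\le\eta_0$, where $\eta_0:=(\log n)^{-j_0/6}=\eta$.

{\rm(c)} Let $p^\pm=(r\pm2w)/n$ and $|I|\le j_0$. For disjoint $K,K'\subseteq M$ of size $\tO(1)$,
$$\ee[a(I)\,\II\{K\subseteq F^+,\ K'\subseteq F^+\setminus F^-\}]\le\bar a(I)(p^+)^{|K|}\omega^{|K'|}.$$
The same holds with $1$ in place of $a(I)$ and $\bar a(I)$. If $K\cap I=\emptyset$, then also $\ee[a(I)\II\{K\subseteq F^-\}]\ge\bar a(I)(p^-)^{|K|}$.
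\end{lemma}
\begin{proof}
If $S>r$, then $G\equiv1$. Suppose that $S\le r$ and $1\le j\le\lceil2L\rceil$. Given $S=r-d$ with $d\ge1$, the coefficient of $I$ in $\II\{|Y\setminus A_M|\ge d\}$ is $(-1)^{j-d}\binom{j-1}{d-1}\II\{I\cap A_M=\emptyset\}$. Hence $a(I)=0$ if $I$ meets $F^-$. Otherwise put $i=|I\cap F^+|$ and $n'=|M|$. Then $\pp(S\le r)\binom wi a(I)$ is the $(j-1)$st difference of $\beta_0(d)\binom di$ at $d=1$. By Leibniz's rule,
\begin{equation}\label{eq:a}
\pp(S\le r)\binom wi a(I)=\binom{j-1}i\beta_{j-1-i}(i+1)+\binom{j-1}{i-1}\beta_{j-i}(i).
\end{equation}
Without the conditioning, the same calculation gives $\bar a(I)=(1-p)^{|I\cap M|}\beta_{j-1}(1)$, now with $n'=|M\setminus I|$. So (a) follows from Lemma~\ref{lem:bin}. That lemma and \eqref{eq:a} also give
$$\binom{\lceil2L\rceil}j|a(I)|\le\frac{C^j(L/w)^i}{\sqrt{(j-i)!}}\le(\log n)^{-j/5}\qquad(j>j_0),$$
because $L/w\le(\log n)^{-1/2}$. This proves (b).

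For (c), first let $I\ne\emptyset$ be disjoint from $K\cup K'$. Condition on $|F^+|=r$ and on $I\cap F^\pm$. The claims are then bounds for sampling without replacement. If $I$ meets $K\cup K'$, use $a(I)\le Cj^i\bar a(I)$, which follows from \eqref{eq:a}. Each common vertex must lie in $F^+\setminus F^-$, so it contributes $\tO(w/n)=o(\min(\omega,p^+))$. Finally, weighting by $a(\emptyset)$ amounts to conditioning on $S\ge r$. With or without this conditioning, $|F^+|-r$ is dominated by a geometric variable of mean $2L=o(w)$, which gives the remaining cases.
\end{proof}

Define
$$\chi(Y)=\binom{|Y|}{j_1}\Big/\binom{\lceil2L\rceil}{j_1},\qquad R=\eta_0+2\chi,\qquad \partial_y(Y)=\eta_0+\sum_{J\subseteq Y\setminus\{y\},\,|J|<j_0}a(J\cup\{y\}).$$
In the next lemma $\Psi\ge0$ may also depend on the sets $F^\pm$ of earlier openings. Left sides are evaluated before $x$ is opened, and right sides afterwards.

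\begin{lemma}\label{lem:open}
{\rm(a)} If $\Psi$ is an increasing function of $A^+$, then
$$\ee[m^+_{t^+}(x\to o)\Psi]\le\ee[(G^\circ+R)(Y^+)\Psi].$$

{\rm(b)} If $\Psi$ is an increasing function of $A^-$, then $\ee[m^-_{t^-}(x\to o)\Psi]$ is at least $\ee[(G^\circ-R)(Y^-)\Psi]$, and at least $\ee[a(\emptyset)\Psi]$.

{\rm(c)} If $\Psi$ increases with $A^+$ and decreases with $A^-$, then
$$\ee\big[m^+_{t^+}(x\to o)(1-m^-_{t^-}(x\to o))\Psi\big]\le\ee\Big[\Big(\chi(Y^+)+\sum_{y\in Y^+\setminus Y^-}\partial_y(Y^+)\Big)\Psi\Big].$$
\end{lemma}
\begin{proof}
Given $F^\pm$, the new sets $A^\pm$ are independent of $A_M$. If $|Y|\ge\lceil2L\rceil$, then $\chi(Y)\ge1$, and averaging over subsets of size $\lceil2L\rceil$ gives $G^\circ(Y)\le2\chi(Y)$. Thus $|G-G^\circ|\le R$ always. Part (a) follows because $A_M\subseteq F^+$.

In (b), the first integrand is nonpositive unless $|Y^-|<2L$. In that case $|A_M\cup Y^-|\ge r$ implies $S\ge r-h$. So $F^-\subseteq A_M$, the opening has only decreased $A^-$, and the old message equals one. Taking $\emptyset$ in place of $Y^-$ gives the second bound.

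The event in (c) forces $S\ge r-h-\tO(1)$, so $F^-\subseteq A_M\subseteq F^+$. If $|Y^+|<2L$, it further forces $|A_M\cup Y^+|\ge r>|A_M\cup Y^-|$. This has conditional probability $G(Y^+)-G(Y^-)$, which is at most the displayed sum over $y$.
\end{proof}

\subsection*{The expansion}
Fix a small $\gamma>0$, and put
$$f^\pm(q)=f(q)\big(1+(\mu+\mu^2/2\pm\gamma)\kappa\big),\qquad \mu=q/q_*.$$

\begin{proposition}\label{prop}
{\rm(a)} Suppose that $q_*/2\le q\le3q_*/2$ and $f^+(q)\le q$. Let at most $n^5$ vertices be called \emph{roots}. Suppose that some roots have been opened, with upper labels at most $2T+1$, and that every vertex that is not fresh is a root or is owned by one. Suppose also that each opened root has $\tO(1)$ roots within distance $60$.

Give each opened root $x$ a factor $\Theta_x$, equal either to $\chi(Y^+_x)$ or to $\partial_y(Y_x^+)$ for a designated neighbor $y$. If $K'$ is a set of owned roots, then
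$$\ee\Big[\II\{K'\subseteq A^+\setminus A^-\}\prod_x\Theta_x\Big]\le\omega^{|K'|}\prod_x\lambda_x.$$
Here $\lambda_x=0.8^{j_1}$ in the first case. In the second,
$$\lambda_x=\frac{(1+\omega)f'(q)}{n-1}(1-p)^{-\II\{y\notin M_x\}}(1+C\theta)^{e_x},$$
where $e_x$ counts the roots adjacent to $x$ other than its parent and $y$.

{\rm(b)} Let $q_0^+=q_*/2$, $q_0^-=0$ and $q_{i+1}^\pm=f^\pm(q_i^\pm)$. If $t\le T$ and $q_i^+\le3q_*/2$ for all $i\le t$, then
$$\pp\big(m_t^{A_0}(y\to v)=1\mid A_0\cap B(v,1)=\emptyset\big)\ge(1-\omega)q_t^--\eta.$$
\end{proposition}

\begin{proof}
In (a), put $q_t^+=q$ for all $t$.

\emph{Step 1: the terms.} We bound the expectation by a sum of terms, each described by a forest growing from the roots. A vertex is \emph{known} if it is a root, or has been made a query or a particle by the following rule.

To \emph{process} an opened vertex $x$ with label $t$, choose a monomial $\prod_{y\in I}\II\{y\in Y^+\}$ of its factor. If $y\in I$ is known, bound its indicator by one. Otherwise bound it by
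$$\II\{y\in A^+\setminus M_x\}+m^+_{t-1}(y\to x),$$
and choose one summand. The first makes $y$ a \emph{query}. The second makes $y$ a \emph{particle} with parent $x$ and label $t-1$.

The opened roots are processed first, and then the particles are taken in order of birth. A particle is either opened, given the factor $G^\circ+R$ by Lemma~\ref{lem:open}(a), and processed, or it is \emph{retired}. Retiring replaces its message by the indicator that it has at least $r-h$ neighbors in $A^+$. Labels decrease and messages with label zero vanish, so the expansion is finite.

\emph{Step 2: when to retire.} Roots, and particles not retired at birth, are called \emph{sites}. For two sites in the same tree, let $d^*$ be their distance in that tree. For sites in different trees, let $d^*$ be the sum of their depths and the Hamming distance between their roots. Put $\rho=n^{-1/6}$ and $\Lambda=\log\log n$, and give label zero to roots without a label. For sites $x,x'$ with labels $t,t'$ at Hamming distance $d$, let $\varphi(x,x')=0$ if $d>t+t'+4$. Otherwise let
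$$\varphi(x,x')=\begin{cases}\rho^{(d-4)_+}&\text{if }d<d^*,\\ n^{-1}\Lambda^{|d-5|+1}\rho^{(d-5)_+}&\text{if }d=d^*.\end{cases}$$
Let $\Phi(x)$ be the sum of $\varphi(x,x')$ over the other current sites. A particle is retired at birth if $\Phi\ge1$, computed without its siblings. Otherwise it is retired if $\Phi\ge1$ when its turn comes.

An opened root has $\Phi=\tO(1/n)$ initially. It has $\Phi=o(1)$ when it is processed, because all particles are then children of roots.

Suppose that $x$ is about to be processed, so that $\Phi(x)<1$. Of its $n-1$ possible children, at most $d$ are nearer to a given site $x'$, and all have $d^*$ larger by one. If $\varphi(x,x')=0$, the same holds for every child. Otherwise $d=O(T)$, and the mean of $\varphi(y,x')/\varphi(x,x')$ over the possible children $y$ is at most
$$\rho+\frac{d}{(n-1)\rho}\quad\text{or}\quad\Lambda^{-1}+2d\Lambda^{-|d-5|-1}$$
in the two cases. Both bounds are $o(1)$. Also $\varphi(y,x)=o(\kappa)$. Hence
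\begin{equation}\label{eq:drift}
\frac1{n-1}\sum_y\Phi(y)=o(\Phi(x))+o(\kappa).
\end{equation}

The retirement rule ensures that sites within distance four satisfy $d=d^*$. Each vertex has at most $j_1$ children, so an opened site has $\tO(1)$ sites within distance four. Thus $|M|=n-\tO(1)$ at each opening. Similarly, a retired particle has $\tO(1)$ sites and retired particles within distance two.

We need one further consequence.
\begin{equation}\label{eq:triple}
\text{A common neighbor of three sites, not all roots, is itself a site.}
\end{equation}
Indeed, the parent of the deepest of the three is adjacent to the other two, since $d=d^*$. Three vertices of $Q_n$ have at most one common neighbor.

\emph{Step 3: weights.} Within a term, the sets $M_x$ are deterministic and disjoint, and the pairs $(F_x^-,F_x^+)$ are independent. Each retired particle has $n-\tO(1)$ fresh neighbors not shared with another retired particle. By Lemmas~\ref{lem:bin}(b) and~\ref{lem:coef}(c), a finished term is therefore at most its \emph{weight}. This is the product of $\omega^{|K'|}$, the means of the chosen coefficients, a factor $p^+$ for each query, and a factor $CL/n$ for each retired particle.

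We will see that a known neighbor, other than the parent, multiplies the sum over the choices at $x$ by $1+O(\theta)$. If $x$ is a particle, such a neighbor must be retired. It cannot be a site because $d=d^*$, and it cannot be a query by \eqref{eq:triple}. If $x$ is a root, it may also be a root or a query made by a root. We double the weight of every retired particle and of every query made by a root. Each is adjacent to $\tO(1)$ processed vertices, so this pays for all these factors except those counted by $e_x$. We omit the paid factors below.

For a particle $x$, let $\nu_x$ count the sites that precede $x$ and are adjacent to its parent. At depth at least two these are its grandparent and its earlier siblings. Apart from its parent, $x$ has at most $\nu_x$ neighbors that are not fresh when it is opened. Put $\kappa^\pm=(1\pm\gamma/10)\kappa$, and let $C_1$ be a large constant. The \emph{value} of an unfinished term is its weight so far, multiplied by
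$$q_t^+\exp(\kappa^+\nu_x+C_1\Phi(x))$$
for each waiting particle $x$ with label $t$, and by $(1-\omega/2)\lambda_xe^{C_1\Phi(x)}$ for each waiting root. To prove (a), it suffices to show that no step increases the total value.

\emph{Step 4: one step.} Retiring a waiting particle at least halves the value, if $C_1$ is large. Now suppose that a particle $x$ with label $t$ is processed, and put $q=q^+_{t-1}$. Set $q_y=1$ for known $y$. For other $y$, set
$$q_y=p^+\II\{y\notin M_x\}+\begin{cases}qe^{2C_1\Phi(y)}&\text{if }\Phi(y)<1,\\2CL/n&\text{otherwise.}\end{cases}$$
The factor two in the exponent covers the increase of $\Phi$ at other sites. By \eqref{eq:drift}, $\sum_yq_y=nq+o(L)$. The monomials of $\chi$ therefore contribute at most $0.78^{j_1}$, and those of $R$ contribute $\eta$. Let
$$\Sigma=\sum_{|I|\le j_0}\bar a(I)\prod_{y\in I}q_y.$$
Compare $(q_y)$ with the vector equal to $q$ on $M_x$ and to $p+(1-p)q$ elsewhere. At that vector $\Sigma=f(q)+\eta$, because $|G-G^\circ|\le R$. Along the segment between the two vectors, Lemma~\ref{lem:coef}(a) gives $\partial\log\Sigma/\partial q_y\sim\theta$. Since $\theta(p^+-p+O(L/n))\sim\kappa$, we obtain from \eqref{eq:drift} that
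\begin{equation}\label{eq:step}
\Sigma\le f(q)\exp\big((1+o(1))\kappa\nu_x+o(\Phi(x))+o(\kappa)\big).
\end{equation}
If $j$ children become sites, their numbers $\nu$ and their mutual contributions to $\Phi$ supply a further factor $\exp(\kappa^+(j+\binom j2)+o(\kappa)j^2)$. By Lemma~\ref{lem:coef}(a), under the normalized summands of $\Sigma$ the number $j$ is asymptotically Poisson with mean $\mu=q/q_*$, and it has uniformly bounded exponential moments. The mean of this factor is thus $1+\kappa^+(\mu+\mu^2/2+o(1))$. Since $q_t^+\ge f^+(q)$, the step multiplies the value by at most
\begin{equation}\label{eq:slack}
1-\gamma\kappa/2.
\end{equation}

For a root with factor $\chi$, use the bound $0.78^{j_1}$. For a root with factor $\partial_y$, make the same comparison for $\partial\Sigma/\partial q_y$. At the comparison vector this equals
$$\frac{f'(q)}{n-1}(1-p)^{-\II\{y\notin M_x\}}+\eta.$$
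Known neighbors cost $1+O(\theta)$ each. Apart from $e^{o(\Phi(x))}$, all other corrections total $1+\tO(\theta p+1/n)=1+o(\omega)$. This proves (a).

\emph{Step 5: the lower bound.} Take $y$ and $v$ as the roots, and regard $v$ as the owner of $\cN(v)$ with $F^\pm=\emptyset$. Expand $m_t^-(y\to v)$ using Lemma~\ref{lem:open}(b), and set aside the negative terms containing $R$. In $G^\circ(Y^-)$, keep only queries at unknown vertices outside $M_x$, and particles at unknown vertices of $M_x$ with $\Phi<1$. A waiting particle with $\Phi\ge1$ is opened and given the factor $a(\emptyset)$.

Every particle is now opened. By \eqref{eq:triple}, a particle of depth at least two has exactly $\nu_x$ available queries. For a child of $y$, the neighbor shared with $v$ is unavailable, which costs a factor $1-O(\theta p)$. Define the lower value using $p^-$, $q_t^-$, $\kappa^-$ and $-C_1$, and include this extra factor for the children of $y$. By Lemma~\ref{lem:coef}(c), a finished term is at least its lower value. The comparison of Step~4, with $q_y=0$ for discarded particles, gives \eqref{eq:step} with the inequality reversed. Also $\bar a(\emptyset)\ge L/3n$. So the total lower value never decreases after the first step, and the finished terms sum to at least $(1-\omega)q_t^-$.

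It remains to bound the negative terms. Replace $A^-$ by $A^+$ in one of them and continue with the upper expansion. By Step~4, it is at most $\eta$ times the upper value of the term from which it arose. After the first step, each step of the lower expansion multiplies the upper value by at most \eqref{eq:slack}. Hence the upper values of all intermediate terms sum to $O(1/\kappa)$, and the negative terms sum to $\eta$.
\end{proof}

\section{Upper Bound}
In this section $s=-3/2+\varepsilon$ with $0<\varepsilon\le1/2$, and $h/L$ is a large constant. Put $s_1=\lceil np\rceil$. Call $v$ \emph{quiet} if $v\notin A_0$ and $S_v\le s_1$. For adjacent $y,v$, define
$$\pi_t=\pp(y\in A_t\mid y\notin A_0,\ v\text{ quiet}).$$
We first show that $\pi_t$ passes the bottleneck, and then that it keeps growing.

\begin{lemma}\label{lem:pass}
There is $t=O(\kappa^{-1/2})$ with $\pi_t\ge(1+4\sqrt\kappa)q_*$.
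\end{lemma}
\begin{proof}
Write $q_t^\pm=(1+u_t)q_*$ for either sequence in Proposition~\ref{prop}(b). By \eqref{eq:f}, $u_{t+1}-u_t$ lies between $u_t^2/4$ and $u_t^2$ while $u_t\le-K\sqrt\kappa$, for a large constant $K$. This phase lasts $O(1/(K\sqrt\kappa))$ steps. When $u_t=O(\sqrt\kappa)$,
$$u_{t+1}-u_t=u_t^2/2+(\varepsilon\pm\gamma+o(1))\kappa.$$
Thus, for fixed $U$ and $\gamma<\varepsilon$, the sequence $u_t$ reaches $U\sqrt\kappa$ at time
$$(1+o(1))\kappa^{-1/2}\int_{-\infty}^U\frac{dx}{x^2/2+\varepsilon\pm\gamma}.$$
Choose $\gamma$ so small that the lower sequence reaches $U=5$ before the upper sequence reaches $U=6$. Now apply Proposition~\ref{prop}(b). Its left side is at most $\pi_t$ by monotonicity, and $\omega=o(\sqrt\kappa)$.
\end{proof}

\begin{lemma}\label{lem:quiet}
Condition on $y\notin A_0$. Let $\phi_1$ be the proportion of neighbors of $y$ that are quiet, and $\phi_2$ the proportion of paths $y,v,o$ with $v$ and $o$ quiet. There is a deterministic $c_n\sim1/2$ such that, with probability at least $1-n^{-10}$,
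$$\phi_1\ge1/3\qquad\text{and}\qquad\phi_2=(c_n+O(\sqrt{\log n}/n))\phi_1.$$
\end{lemma}
\begin{proof}
Each estimate below holds with probability $1-O(n^{-11})$. Let $Q$ be the set of quiet neighbors. By \eqref{eq:read}, $|Q|$ is within $\tO(\sqrt n)$ of its mean, which is asymptotic to $n/2$. The sum $\sum_{v\in Q}(S_v-np)$ has mean $O(n\sqrt r)$. By \eqref{eq:read} and truncation, it is within $\tO(\sqrt{nr})$ of that mean. So the number of paths with $v\in Q$ and $o\notin A_0$, divided by $|Q|$, is deterministic up to $o(1)$.

For such a path, let $v'$ be the other common neighbor of $y$ and $o$. By Chernoff's bound, for every $v\in Q$ there are $(n-1)p(1-p)+O(\sqrt{r\log n})$ of these paths with $v'\in A_0$. Given $A_0\cap B(y,2)$, the probability that $o$ is quiet takes one of two values, according to whether $v'\in A_0$. These differ by $O(r^{-1/2})$. Each remaining bit affects at most six paths, so \eqref{eq:read} bounds the remaining fluctuation of the count by $O(n\sqrt{\log n})$.
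\end{proof}

\begin{lemma}\label{lem:grow}
Suppose that $t\le T$ and $q_*\le\pi_t\le1/\log n$. If $\pi_t\le3q_*/2$, then $\pi_{t+1}\ge(1-o(\kappa))f(\pi_t)$. Otherwise $\pi_{t+1}\ge1.05\,\pi_t$.
\end{lemma}
\begin{proof}
Let $x_t$ be the unconditional probability that a given vertex is weak and lies in $A_t\setminus A_0$. By symmetry and Lemma~\ref{lem:quiet}, $x_t=O(\pi_t)=o(1)$.

Fix adjacent $v,o$, and work conditionally on $\mathcal E=\{v\notin A_0,\ o\text{ quiet}\}$. Generate the seeds $A_M$ of $M=\cN(v)\setminus\{o\}$ as the first $S$ elements of a random ordering. Let $F$ consist of the first $s_1$ elements. Run the process with $A_M$ replaced by $F$, and let $Y$ be the set of vertices of $M\setminus F$ infected at time $t$. If $S\ge s_1$ and $|A_M\cup Y|\ge r$, then $v\in A_{t+1}$. Given $F$ and $Y$, this event has a probability $g(H)$ depending only on $H=|Y|$.

We construct a convex function that is nearly a minorant of $g$. For $H\le2L$, we have $g(H)=\ee[G(Y)\mid F]$ with $Y$ held fixed. By Lemma~\ref{lem:coef}, up to $\eta$ this is $\sum_{j\le j_0}g_j\binom Hj$, where $g_j=\frac L{en}\theta^j(1+o(1))^{j+1}$. Let $\tilde g$ equal this polynomial at integers $H\le1.75L$, and continue it linearly. Then $\tilde g$ is increasing and convex, its final slope is $(e^{3/4}+o(1))/n$, and $\nabla^2\tilde g=O(\theta/n)$.

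For $H\le h$, we have $g(H)\sim\frac Lne^{\theta H-1}$, and hence $g\ge\tilde g-\eta$. For $h\le H\le n/50$,
$$g(H)\ge\tfrac12\pp\big(\max(s_1,r-H/2)\le S\le r\big)\ge6H/n\ge2\tilde g(H).$$
Here we used that $h/L$ is large, and that log-concavity gives $\pp(S\ge r-d)\ge\frac L{3n}e^{\theta d/5}$ for $0\le d\le r-s_1$.

Outcomes in which $v$ is weak contribute to $g(H)$ only when $H>h$. Setting aside half of their contribution, we get
\begin{equation}\label{eq:grow}
\pi_{t+1}\ge\ee\tilde g(H)-3\pp(H>n/50)+\tfrac12\pp(v\in A_{t+1},\ v\text{ weak})-\eta.
\end{equation}
By Lemma~\ref{lem:quiet}, the third term is at least $x_t/6-n^{-10}$. If $H>n/50$, then with conditional probability bounded below, $v$ has $n/100$ neighbors in $A_t\setminus A_0$. By \eqref{eq:read}, at most $n/200$ neighbors are eligible, except with probability $\eta$. Since $\pp(\mathcal E)\ge1/3$, Lemma~\ref{lem:cube}(c) and Chebyshev's inequality give $\pp(H>n/50)=o(x_t)+\eta$.

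Now condition also on $F$ and $A_0\cap B(o,1)$. The events $\{y\in Y\}$ are increasing in the remaining seeds. Let their conditional probabilities be $z_y$. With $H_y=|Y\setminus\{y\}|$, we have
$$\tilde g(H)=\tilde g(H_y)+\II\{y\in Y\}\nabla\tilde g(H_y).$$
By Harris's inequality, replacing the indicators one at a time by independent copies can only decrease the expectation. Replacing these in turn by Poisson variables changes it by $O(\frac\theta n\sum z_y^2)$. Separating eligible from weak $y$ gives $\ee\sum z_y^2=O(L^2/n+nx_t)$. The expectation of $\tilde g$ at a Poisson variable is convex in its mean. So we may apply Jensen's inequality and then pass back to a binomial variable.

To find the mean, note that $F$, conditioned on $y\notin F$, dominates $A_M$ conditioned on $y\notin A_0$ and $S\le s_1$. By Lemma~\ref{lem:quiet},
$$\frac{\ee H}{n-1-s_1}\ge\pp(y\in A_t\mid y\notin A_0,\ v\text{ and }o\text{ quiet})\ge q:=(1-o(\kappa))\pi_t.$$
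If $\pi_t\le3q_*/2$, we conclude that
$$\ee\tilde g(H)\ge\ee\tilde g(\Bin(n-1-s_1,q))-O(L/n^2+\theta x_t).$$
The expectation on the right is $f(q)+\eta$, by the definition of $g$. If $\pi_t>3q_*/2$, Jensen's inequality alone gives $\ee\tilde g(H)\ge1.09\,\pi_t$. In both cases the third term of \eqref{eq:grow} absorbs the errors involving $x_t$. Finally, $L/n^2=o(\kappa q_*)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Write $\pi_t=(1+u_t)q_*$. By Lemma~\ref{lem:grow} and \eqref{eq:f}, $u_{t+1}\ge u_t+u_t^2/4$ whenever $4\sqrt\kappa\le u_t\le1/2$. Hence Lemmas~\ref{lem:pass} and~\ref{lem:grow} give $\pi_t>1/\log n$ at some time $t=O(\sqrt n)$.

Put $\zeta_t=\pp(v\notin A_t)$. At that time $1-\zeta_t\ge1/(3\log n)\gg r/n$, so Lemma~\ref{lem:cube}(c) and Chebyshev's inequality give $\zeta_{t+1}=o(1)$. From then on they give $\zeta_{t+1}\le Ct\zeta_t/n$. Thus $\zeta_t\le2^{-t/2}$ at $t=\lceil n^{1-\alpha/2}\rceil$.

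A nonempty final healthy set has minimum degree greater than $n-r$, so it has at least $2^{n-r}$ vertices by Lemma~\ref{lem:cube}(a). By Markov's inequality, percolation fails with probability at most $2^r\zeta_t=o(1)$.
\end{proof}

\section{Lower Bound}
In this section $s=-3/2-\varepsilon$ with $0<\varepsilon\le1/2$. Put $\gamma=\varepsilon/3$, $\sigma=\sqrt{\gamma\kappa}$ and $q=(1-\sigma)q_*$. By \eqref{eq:f},
$$f^+(q)\le q,\qquad f'(q)=1-(1+o(1))\sigma.$$
Note that $\sigma^2n\to\infty$. We will show that percolation requires a witness tree, each of whose vertices costs about $f'(q)/(n-1)$. Crowded parts of the tree need cruder estimates, which we prove first.

Let $Z_K=\{v:S_v\ge r-KL\}$ and $D=\lceil2n/\log n\rceil$. A sequence of distinct vertices is \emph{sparse} if each has at most $2D$ predecessors at distance two. A set is \emph{thin} if each of its nonempty subsets contains a vertex with fewer than $D$ members of that subset at distance two. A thin set has a sparse ordering.

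\begin{lemma}\label{lem:crude}
For every constant $K>0$ there is a constant $C_K$ with the following properties.

{\rm(a)} If $U$ is sparse and $|U|\le n^5$, then $\pp(U\subseteq Z_K)\le(C_KL/n)^{|U|}$.

{\rm(b)} With probability $1-o(1)$, every subset of $Z_K$ of size at most $n^5$ is thin.

{\rm(c)} Call $x$ \emph{$K$-exceptional} if $d_{Z_K}(x)\ge6C_KL$. If $|X|\le n^2$, the probability that all vertices of $X$ are $K$-exceptional and $Z_K\cap\cN(X)$ is thin is at most $e^{-j_1|X|}$.
\end{lemma}
\begin{proof}
(a) Call $y$ rich if $d_U(y)>L$. By Lemma~\ref{lem:cube}(a), there are $O(|U|\log n)$ incidences between $U$ and the rich vertices. Count all rich vertices as seeds, and let $N_u$ be the resulting value of $S_u-r+KL$. Choose $\vartheta\sim\theta$ with $pe^\vartheta/(1-p+pe^\vartheta)=r/n$. Then
$$e^{-\vartheta r}(1-p+pe^\vartheta)^n=b(r;n,p)/b(r;n,r/n)=O(\sqrt r/n).$$
For $d\le L$ we have $1-p+pe^{\vartheta d}\le(1-p+pe^\vartheta)^de^{C\kappa d(d-1)}$. Also $\sum_yd_U(y)(d_U(y)-1)\le8D|U|$ and $\kappa D=O(1)$. Hence $\ee e^{\vartheta\sum N_u}\le(C\sqrt r/n)^{|U|}$.

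Tilt the measure by $e^{\vartheta\sum N_u}$. The vertices that are not rich remain independent, with probabilities in $[p,3p]$. All but $O(|U|\log n/n)$ vertices $u$ have at least $n/2$ such neighbors that are not adjacent to an earlier member of $U$. For these $u$, the conditional point probabilities of $N_u$ given the earlier values are $O(r^{-1/2})$. So the conditional mean of $e^{-\vartheta N_u}\II\{N_u\ge0\}$ is $O(L/\sqrt r)$. For the other $u$ it is at most one. Multiplying proves (a).

(b) Given a nonempty $U$ with $|U|\le n^5$, repeatedly split it along a nonconstant coordinate and keep the smaller part. After at most $5\log_2n$ splits, one vertex $v$ remains. Every other member differs from $v$ in a splitting coordinate. So those at distance two lie in the neighborhoods of at most $5\log_2n$ neighbors of $v$. By (a), the probability that any such union contains $D$ vertices of $Z_K$ is at most
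$$2^nn^{O(\log n)}(C\log^2n)^D(C_KL/n)^D=o(1).$$

(c) Give $y$ the weight $d_X(y)$, and give a sequence the product of the weights of its entries. Put $l=j_1|X|$. By (a), the expected total weight of sparse sequences of length $l$ in $Z_K$ is at most $(C_KL|X|)^l$.

On the event in question, build such a sequence one entry at a time. Thinness implies that at most $2l$ vertices are forbidden at each step. By Lemma~\ref{lem:cube}(a), their total weight is $\tO(|X|)$. So the sequences have total weight at least $(3C_KL|X|)^l$. Markov's inequality finishes the proof.
\end{proof}

We now fix $h$. Let $k_0=\lceil3000/\alpha\rceil$, $K_0=3$ and $K_{i+1}=\max(K_i,6C_{K_i})+2$, and put $h=K_{k_0}L$. Let $\mathcal G$ be the event of Lemma~\ref{lem:crude}(b) for $K=K_{k_0}$.

Call $v$ \emph{late} if it is eventually infected, is not a seed, and has $m_T^{A_0}(v\to o)=0$ for all $o$. Direct an edge between late vertices from $y$ to $x$ if $y$ is infected strictly before $x$. Let $\mathcal D(v)$ consist of the late vertices with a directed path to $v$, including $v$. A \emph{token} is a weak late vertex, or a directed path on $T$ vertices. Let $k(v)$ be the largest number of disjoint tokens in $\mathcal D(v)$, with $k(v)=0$ if $v$ is not late.

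A token in $\mathcal D(v)$ that avoids $v$ lies in $\mathcal D(y)$ for some $y\to v$. Hence $k(v)\le1+\sum_{y\to v}k(y)$, and an earliest vertex with $k(v)\ge n$ has $k(v)\le n^2$. With probability $1-o(1)$, the origin is weak and is not a seed. In that case percolation forces $k(0)\ge1$. Therefore
\begin{equation}\label{eq:AL}
\pp(A_0\text{ percolates})\le o(1)+\sum_{1\le k<n}\pp(k(0)=k,\ \mathcal G)+2^n\sum_{n\le k\le n^2}\pp(k(0)=k,\ \mathcal G).
\end{equation}

Given $A^\pm$, say that $x\to o$ is \emph{split at time $t$} if $m^+_{t+T+1}(x\to o)=1$ and $m_t^-(x\to o)=0$. This event increases with $A^+$ and decreases with $A^-$. Given $W$, we start from $A^-=A_0$ and $A^+=A_0\cup W$, and put
$$H(x)=d_W(x)+|\{y:m^+_{2T}(y\to x)=1\}|.$$

\begin{lemma}\label{lem:witness}
Suppose that $1\le k(0)=k\le n^2$. There is a tree $W$ in $Q_n$, directed towards $0$ and disjoint from $A_0$, with the following properties. It has at most $k$ sources and $k'\le k$ weak vertices, and $(k-k')T\le|W|\le n^3$. The tree edge leaving each eligible vertex other than $0$ is split at time $T$. Moreover, one of the following holds.
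\begin{enumerate}
\item[(i)] For some $i<k_0$, there is a set $X$ of $\lceil k'/3\rceil$ $K_i$-exceptional vertices within distance $k_0$ of $W$.
\item[(ii)] At least $k'j_1$ vertices $v\in W$ have $|W\cap B(v,2)|>L$.
\item[(iii)] There is a set $X$ of $k'$ vertices with $H>3L$, within distance $k_0$ of $W$, but at distance more than $1000$ from $W$ and from each other.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $k$ disjoint tokens in $\mathcal D(0)$. Replacing a path that contains a weak vertex by that vertex, we may assume that every weak vertex of $\mathcal D(0)$ is a token. From the last vertex of each token, follow a directed path towards $0$ until it meets a token, an earlier connecting path, or $0$. By maximality, each connecting path has fewer than $T$ interior vertices. The union is the tree $W$.

Suppose that $x$ is late, and that $y$ is an infected neighbor which is neither late nor a seed. Some message out of $y$ equals one at time $T$, and $x$ does not contribute to it. So $m_T^{A_0}(y\to x)=1$. The set $\mathcal D(0)\setminus W$ contains no token. Induction on the longest directed path in this set ending at $y$ now gives $m^+_{2T}(y\to x)=1$ for every directed edge $y\to x$ with $y\in\mathcal D(0)\setminus W$. Each $x\in W$ has $r$ neighbors infected before it. Its outgoing edge is therefore split if $x$ is eligible, and $H(x)>h$ if $x$ is weak.

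For the alternatives, assume that $k'\ge1$, and let $X_{k_0}$ be the set of weak vertices of $W$. Suppose that $X_{i+1}$ consists of at least $k'$ vertices with $H>K_{i+1}L$. If a third of them are $K_i$-exceptional, then (i) holds. If a third have $d_W>L$, then (ii) holds by Lemma~\ref{lem:cube}(a). Otherwise a third of them have at least $L$ neighbors $y\notin Z_{K_i}$ that send them a message. These satisfy $H(y)\ge r-S_y>K_iL$. Let $X_i$ be the set of these neighbors. By Lemma~\ref{lem:cube}(a), $|X_i|\ge cL|X_{i+1}|/\log n$. If we reach $X_0$, then $|X_0|\ge n^{1100}$, and a greedy choice gives (iii).
\end{proof}

Call $v\in W$ \emph{regular} if at most two vertices of $W$ are at distance one from it and at most two are at distance two. Let $\irr(W)$ count the other vertices of $W$. Call $v\in W$ \emph{crowded} if $|W\cap B(v,\log^3n)|>\log^5n$, and let $\crw(W)$ count the crowded vertices.

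\begin{lemma}\label{lem:clean}
Fix a tree $W$ directed towards $0$ with $|W|\le n^3$, and a set $O$ with $|O|\le3n^4$. Let $W_0\subseteq W\setminus\{0\}$ be such that, for each $v\in W_0$, the ball $B(v,1000)$ avoids $O$ and contains at most $\log^5n$ vertices of $W$. Let $X$ consist of at most $n^2$ vertices, at distance more than $900$ from $W\cup O$ and from each other.

Given $A_0\cap O$, the probability that $W\cap A_0=\emptyset$, that all tree edges leaving vertices of $W_0$ are split at time $T$, and that $H>3L$ on $X$, is at most
$$\Big(\frac{1-\sigma/2}{n-1}\Big)^{|W_0|}(\log n)^{C\irr(W)}\,0.8^{j_1|X|}.$$
\end{lemma}
\begin{proof}
The event $W\cap A_0=\emptyset$ costs at most $(1-p)^{|W_0|}$, and we condition on it. Initially the roots are $W\cup O\cup X$, and all vertices outside $W\cup O$ are fresh.

\emph{Trails.} If $x\to o$ is split at time $t$, we open $x$ and choose a term in Lemma~\ref{lem:open}(c). This is either $\chi$, or $\partial_y$ with one of the following alternatives.
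\begin{enumerate}
\item[(R)] The vertex $y$ is a root. We discard the condition on $y$.
\item[(Q)] It is not a root, and $y\in(A^+\setminus A^-)\setminus M_x$. We add $y$ to the roots and to $K'$.
\item[(S)] It is not a root, and $y\to x$ is split at time $t-1$.
\end{enumerate}
Treat the vertices of $W_0$ one at a time. In case (S), make $y$ a root and repeat with $y\to x$. This produces a \emph{trail} $y_1,y_2,\dots$, which ends when another case occurs. We make two modifications.

First, put $\ell=300$. We stop, without opening $y_i$ or making it a root, if $i=T$ or if $y_i$ is \emph{misplaced}. The latter means that $i>\ell$ and that $y_i$ is within distance $130$ of a root that existed when $y_{i-\ell}$ was chosen.

Second, call a trail vertex \emph{typical} if, when it is chosen, the only other roots within distance two are its parent and grandparent in the trail. Suppose that $x'',x',x$ are consecutive typical vertices, each the parent of the next, and that (Q) occurs at $x$. The designated vertex must be the second common neighbor $u$ of $x$ and $x''$. In this case we do not stop, but use the following observation.

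A split edge at a positive time has an input that lies in $A^+\setminus A^-$ or is split at the preceding time. Apply this along $x'',x',x$, just before $x''$ was opened. One of these three vertices has an input $y$ of one of two kinds. Either $y\in A^+\setminus A^-$, and $y$ was already not fresh at that moment. Or $y\notin\{x',x\}$, and the edge from $y$ is split at the appropriate time. This conclusion increases with $A^+$ and decreases with $A^-$. We may therefore include it in $\Psi$, for all possible $x',x$ at once, before opening $x''$. Now take a union bound over $y$. The first kind allows at most two vertices, neither of them a root, and we stop as in (Q). For the second kind we \emph{restart}, taking $y$ as the next trail vertex. Here $y$ is either $u$, which is unopened, or is not a root.

When all trails have ended, discard the remaining conditions involving $A^-$, other than those on $K'$. Open the vertices of $X$, and bound their conditions by $\chi(Y^+)$. There are at most $n^5$ roots. Trail vertices of index at most $\ell$ are within distance $\ell$ of their starting point in $W_0$. A ball of radius $61$ contains $O(1)$ trail vertices of larger index. So every opened root has $\tO(1)$ roots within distance $60$, and Proposition~\ref{prop}(a) applies. It remains to sum its bound over all choices.

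\emph{Summation.} Charge a constant factor to each new root that belongs to $K'$, comes from a restart, or is adjacent to a root other than its parent. This pays for all factors $1+C\theta$ involving new roots, and for the factors $(1-p)^{-1}$ along trails. A new root also provides an extra choice (R) at each adjacent vertex of $W_0$. It is adjacent to at most three regular vertices, so the charge pays for these choices at regular vertices too.

The total weight of all ways to pass from $y_i$ to $y_{i+1}$ is now at most $f'(q)+O(\omega)\le1-\sigma/2$. Each ordinary step has weight $O(1/n)$, and each restart has weight $O(\omega/n)$. Thus trails reaching index $i$ have total weight $O((1-\sigma/2)^i)$. Relative to this bound, the ways of stopping at index $i$ have the following weights.
\begin{itemize}
\item The term $\chi$ has weight $\eta$.
\item Case (R) has weight $\tO(n^{-2})$, and $O(n^{-2})$ if $i>2\ell$. Indeed, it requires a root at distance two from the parent of $y_i$, and each such root allows two positions for $y_i$.
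\item Stopping by (Q) has weight $\tO(\omega/n)$, and $O(\omega^2/n)$ if $i>2\ell$. Indeed, for $i>2\ell$ the last three vertices are typical unless the last $\ell+3$ steps contain a restart or repeat a direction. That exception has weight $O(\omega)$. If they are typical, stopping puts two vertices in $K'$.
\item Misplacement has weight $O(n^{-5})$. If the last $\ell$ steps contain $j$ restarts, the path leading to $y_i$ retains at least $(\ell-2j)_+$ of these steps. By Lemma~\ref{lem:cube}(b), the weight for a given old root is $O(\omega^jn^{65-(\ell-2j)_+/2})=O(n^{65-\ell/4})$.
\end{itemize}
Trails reaching index $T$ have total weight $\eta$. Summing over $i$, all trails from one vertex of $W_0$ have weight
$$\tO(\omega/n)+O(1/(\sigma n^2))=o(\sigma/n).$$
A regular vertex has at most one neighbor in $W$ besides its parent. Its choices therefore total at most
$$\frac{(1+\omega)f'(q)}{(n-1)(1-p)}+o(\sigma/n)\le\frac{1-\sigma/2}{(n-1)(1-p)}.$$
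Those of any other vertex of $W_0$ total $\tO(1/n)$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Gamma=n^{1/2-\alpha/4}$, $N\le n^3$ and $k\ge1$. Summing over trees directed towards $0$ with $N$ vertices and at most $k$ sources, we have
$$\sum_W(n-1)^{-N}\Gamma^{\crw(W)}(\log n)^{C\irr(W)}\le\exp(k\log^5n+N/\sqrt n).$$
\end{lemma}
\begin{proof}
List $W$ as $v_1=0,v_2,\dots,v_N$ by tracing at most $k$ paths, each starting from an earlier vertex. There are $n^{O(k)}$ choices of the lengths and starting indices. Given these, we bound the sum by an expectation over nonbacktracking random walks.

Put $\varrho=\log^3n$ and $l=\lceil\log^4n\rceil$. Call $v_i$ \emph{close} if $d(v_i,v_j)\le2\varrho$ for some $j\le i-l$. Call it a \emph{return} if $d(v_i,v_j)\le4$ for some $j\le i-5$. Let $N_1$ count the close vertices, and $N_2$ the returns that are not close.

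A ball of radius $\varrho$ contains at most $l$ vertices that are not close. Count the pairs within distance $\varrho$ consisting of a close vertex and a crowded vertex that is not close. This gives $\crw(W)\le(1+o(1))N_1$. A vertex that is not regular is within five positions of a return or of the end of a path, or is within distance two of a return. A ball of radius two contains at most five vertices that are not returns. Hence $\irr(W)=O(k+N_1+N_2)$.

By Lemma~\ref{lem:cube}(b), given the walk up to index $i-5$, the probability that $v_i$ counts towards $N_2$ is $\tO(1/n)$, unless a path starts in between. Apply H\"older's inequality to the five residue classes of $i$. For every constant $C'$, this gives
$$\ee(\log n)^{C'N_2}\le(\log n)^{O(k)}e^{\tO(N/n)}.$$

For $N_1$, put $\Gamma_1=n^{1/2-\alpha/5}$, $\tau=n^{-\alpha/10}$, and
$$\psi_i=1+\sum_{j\le i}n^{\varrho+1-d(v_i,v_j)/2}\,\tau^{(l-i+j)_+}.$$
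Then $1\le\psi_i\le n^{\varrho+5}$, and $\psi_i\ge n$ if $v_i$ is close. In one step along a path, each summand with $d(v_i,v_j)\le3\varrho$ is multiplied in expectation by $O(\varrho/(\tau\sqrt n))\le1/(2\Gamma_1)$. The other summands and the new one total $\eta$. Hence
$$\Gamma_1^{\II\{v_i\text{ close}\}}\,\ee[\psi_{i+1}\mid v_1,\dots,v_i]\le(1+\eta)\psi_i.$$
Iterating along each path gives $\ee\Gamma_1^{N_1}\le\exp(O(k\log^4n))$. A last application of H\"older's inequality combines the two estimates.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Fix $1\le k\le n^2$. We take a union bound over the data of Lemma~\ref{lem:witness}. Given $W$, there are $n^{O(k)}$ choices of its weak vertices, the alternative, and the set $X$. On $\mathcal G$, the eligible part of $W$ is thin, and so is $Z_{K_i}\cap\cN(X)$ in case (i).

Let $X^*$ consist of the vertices $v\in W$ with $|W\cap B(v,1000)|>\log^5n$, together with $X$ in case (i). Let $U_j$ be the set of vertices of $W$ within distance $1100j$ of $X^*$. Put $\delta=\alpha/20$. Since $|W|\le n^3$, there is $j$ with $k_0\le j\le\log^2n$ and $|U_{j+1}|\le(1+\delta)|U_j|$. If a ball $B(x,1100j)$ contains more than $\log^5n$ vertices of $W$, then they are all crowded. Hence
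$$|U_j|\le\crw(W)+k\log^5n.$$

Let $O$ be the union of the balls of radius one about $U_j$ and, in case (i), of radius two about $X$. Eligibility in $U_j$, and the event of Lemma~\ref{lem:crude}(c) in case (i), depend only on $A_0\cap O$. By Lemma~\ref{lem:crude} and H\"older's inequality, these requirements have probability at most $(CL/n)^{(1-\delta)(|U_j|-k)}$, with a further factor $e^{-\delta j_1|X|}$ in case (i).

Now apply Lemma~\ref{lem:clean}. Take $W_0$ to be the set of eligible vertices of $W\setminus(U_{j+1}\cup\{0\})$, and use the set $X$ there only in case (iii). In case (ii), insert the factor $e^{\crw(W)-k'j_1}\ge1$. Since $CLn^{2\delta}\le\Gamma$, in every case the probability of the given data is at most
$$\Big(\frac{1-\sigma/2}{n-1}\Big)^{|W|}\Gamma^{\crw(W)}(\log n)^{C\irr(W)}\exp\big(O(k\log^6n)-ck'j_1\big).$$
Sum this over $W$ by Lemma~\ref{lem:count}, using $|W|\ge(k-k')T$ and $n^{-1/2}=o(\sigma)$. We obtain
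$$\pp(k(0)=k,\ \mathcal G)\le\sum_{k'\le k}\exp\big(O(k\log^6n)-\sigma(k-k')T/3-ck'j_1\big)\le e^{-c'k\log^7n}.$$
By \eqref{eq:AL}, the probability of percolation tends to zero.
\end{proof}

\section{Discussion and Open Problems}
Question 1. How wide is the critical window?

Theorem~\ref{main} shows that the width is $o(\sqrt{r\log n}/n^2)$, but does not determine it. We expect it to be smaller than every power of $n$. Each opening in our expansion moves about $w$ seeds, and the resulting loss prevents this method from reaching that precision.

Question 2. What is the correction to $p_*$ for other ranges of $r$?

Our proof does not cover $r=n^{o(1)}$ or $r=n^{1-o(1)}$. For $r=n/2$, the heuristic in the introduction suggests that $p_*-p_c(Q_n,r)\sim\frac34\sqrt{\log n}\,n^{-3/2}$. One obstacle to a proof is the treatment of crowded vertices, which needs $L\le n^{1/2-c}$.

\begin{thebibliography}{99}
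\bibitem{AL} M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, \emph{J. Phys. A} 21 (1988), 3801--3813.
\bibitem{BSV} \'A. Backhausz, B. Szegedy, and B. Vir\'ag, Ramanujan graphings and correlation decay in local algorithms, arXiv:1305.6784.
\bibitem{BB} J. Balogh and B. Bollob\'as, Bootstrap percolation on the hypercube, \emph{Probab. Theory Related Fields} 134 (2006), 624--648.
\bibitem{BBM} J. Balogh, B. Bollob\'as, and R. Morris, Majority bootstrap percolation on the hypercube, \emph{Combin. Probab. Comput.} 18 (2009), 17--51.
\bibitem{BBM2} J. Balogh, B. Bollob\'as, and R. Morris, Bootstrap percolation in high dimensions, \emph{Combin. Probab. Comput.} 19 (2010), 643--692.
\bibitem{BPP} J. Balogh, Y. Peres, and G. Pete, Bootstrap percolation on infinite trees and non-amenable groups, \emph{Combin. Probab. Comput.} 15 (2006), 715--730.
\bibitem{BS} M. Biskup and R. H. Schonmann, Metastable behavior for bootstrap percolation on regular trees, arXiv:0904.3965.
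\bibitem{CLR} J. Chalupa, P. L. Leath, and G. R. Reich, Bootstrap percolation on a Bethe lattice, \emph{J. Phys. C} 12 (1979), L31--L35.
\bibitem{CY} W. Chen and J. Yang, Bootstrap percolation on Hamming graphs, arXiv:2612.28216.
\bibitem{CEGK} M. Collares, J. Erde, A. Geisler, and M. Kang, Majority bootstrap percolation on the permutahedron and other high-dimensional graphs, arXiv:2507.06597.
\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.
\bibitem{Harper} L. H. Harper, Optimal assignments of numbers to vertices, \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.
\bibitem{HS} A. B. Harris and J. M. Schwarz, $1/d$ expansion for $k$-core percolation, arXiv:cond-mat/0505329.
\bibitem{KP} V. Koval and Y. Peres, The tower transition in majority bootstrap percolation, arXiv:2611.33087.
\bibitem{Zhu} F. Zhu, Bootstrap percolation on the hypercube, arXiv:2610.26615.
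\end{thebibliography}
\end{document}
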